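\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\Y}{{\cal Y}}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\begin{document}
\allowdisplaybreaks

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Superintegrable rotationally invariant systems with position
dependent mass: a short proof of the classification}
\vskip 1.5cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
A short proof is given of Nikitin's classification of 3d rotationally
invariant quantum systems with position dependent mass (PDM) which have a
nontrivial second order integral of motion. Between two partial waves such an
integral acts as a first order ladder operator, and the equation for this
operator is polynomial in the orbital quantum number. Its two leading
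coefficients reduce the classification to the equation $a''=k^2a$ with $k=1$ or
$k=2$. Conformal Killing tensors are not used.

All twenty systems are then treated at once. One formula gives their integrals
of motion, one superpotential proves their shape invariance, and one algebraic
equation gives their energy levels.
\end{abstract}
\end{titlepage}

\section{Introduction}

The hydrogen atom and the isotropic oscillator share three properties. They are
maximally superintegrable: they have five independent integrals of motion,
three of which, the Hamiltonian among them, commute. They are shape invariant:
the radial operator can be factorized so that exchanging the factors only shifts
its parameters and adds a constant. And they are exactly solvable: the levels
follow from an algebraic equation, and the wave functions have a closed form. For
surveys see \cite{MPW} and \cite{CKS}.

Many more examples appear when the mass depends on position. The classical
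rotationally invariant systems with closed bounded orbits were found by Perlick
\cite{Per}. Their superintegrability and quantization were studied by
Ballesteros, Enciso, Herranz, Ragnisco and Riglioni \cite{BEHR,BEHRR,Rig}.
Quantum PDM systems with first order integrals were classified by Nikitin and
Zasadko \cite{NZ}.

Nikitin \cite{N} then showed that a rotationally invariant 3d quantum PDM system
with a nontrivial second order integral is equivalent to one of twenty explicit
systems, and that each of these has all three properties. His proof starts from
19 partial differential equations. It inserts nine families of conformal Killing
tensors, separates five types of integrals, and solves the resulting
overdetermined systems case by case, referring to \cite{NZ} for the first order
terms. Shape invariance is then obtained system by system. The later extension
to other symmetry groups \cite{N3} follows the same method, and we know of no
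other proof.

In the present paper the theorem is derived from two linear ordinary
differential equations. They say that an operator $a\p_t+b$, where $t=\ln|{\bf
x}|$, carries radial solutions with orbital number $l$ to radial solutions with
orbital number $l+j$. Comparing powers of $l$ gives $a''=j^2a$. An integral built
on a spherical harmonic of degree $k$ produces both shifts $j=k$ and $j=k-2$ with
the same radial coefficients, which is impossible for $k>2$. The values $k=1$ and
$k=2$ give the two tables of \cite{N}. The same ladder operator then supplies
the integrals of motion and the factorization.

The theorem is stated in section 5. Its proof uses no result of \cite{N} or
\cite{NZ}. The link between ladder operators and hidden symmetries is well
known, and section 7 says which ideas are taken from earlier work.

\section{Rotationally invariant PDM equations}

We consider the equation $H\psi=E\psi$ with
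\begin{gather}\label{H0}
H=f^{\frac12}p^2f^{\frac12}+V,\qquad {\bf p}=-\ri\,\p/\p{\bf x},\qquad
{\bf x}\in\mathbb R^3 .
\end{gather}
Here $f$ and $V$ are smooth real functions of $x=|{\bf x}|$ on an open interval
of the positive half-line, and $f$ has no zeros (its sign is immaterial). Other
orderings of the kinetic term, such as $p_afp_a$, only change $V$.

An {\it integral} is a differential operator of order at most two which has
smooth coefficients on the corresponding spherical shell and commutes with $H$.
It is {\it trivial} if it is a polynomial in $H$, the angular momentum ${\bf
J}={\bf x}\times{\bf p}$ and the dilatation generator $D={\bf x}\cdot{\bf
p}-\frac{3\ri}2$. Trivial integrals commute with $J^2={\bf J}\cdot{\bf J}$. The
converse is proved in the Appendix, so an integral $Q$ is nontrivial exactly
when $[J^2,Q]\neq0$.

Put $t=\ln x$, ${\bf n}={\bf x}/x$ and $\Psi=|xf|^{\frac12}\psi$. Since
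$p^2=x^{-2}(-\p_t^2-\p_t+J^2)$, the Hamiltonian acts on $\Psi(t,{\bf n})$ as
\begin{gather}\label{H}
H=\frac1w\left(-\p_t^2+J^2+\frac14\right)+V,\qquad w=\frac{x^2}f .
\end{gather}
We use this form from now on. A prime denotes $\p_t$, $\nabla$ is the gradient on
the unit sphere, and $\Y_l$ is the space of spherical harmonics of degree $l$.
For nonzero $Y\in\Y_l$ the function $\phi(t)Y({\bf n})$ solves $H\Psi=E\Psi$ iff
\begin{gather}\label{rad}
\phi''=(\lambda^2+U)\phi,\qquad \lambda=l+\tfrac12,\qquad U=w(V-E).
\end{gather}
Until section 6 the energy $E$ is an arbitrary real number, and no boundary
conditions are imposed.

\section{Determining equations}

Using $H$ to remove $\p_t^2$, we write any integral uniquely as
\begin{gather}\label{Q}
Q=gH+A\p_t+B .
\end{gather}
Here $g$ is a function, while $A$ and $B$ are $t$-dependent differential
operators on the sphere, of orders at most one and two respectively.

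Let $Y\in\Y_l$ and $\tilde Y\in\Y_{l+j}$, and let $\phi$ solve (\ref{rad}). Then
$Q(\phi Y)$ is again a solution with energy $E$. So its component along $\tilde
Y$, which is
\begin{gather}\label{ab}
a\phi'+b\phi,\qquad a=\langle\tilde Y,AY\rangle,\qquad
b=\langle\tilde Y,(B+Eg)Y\rangle,
\end{gather}
solves (\ref{rad}) with $\lambda+j$ in place of $\lambda$. Denote
\begin{gather*}
s=2\lambda+j>0,\qquad \delta=(\lambda+j)^2-\lambda^2=js .
\end{gather*}
Thus $\delta$ is the change in the eigenvalue of $J^2$. We differentiate
$a\phi'+b\phi$ twice and use (\ref{rad}). Since $\phi$ and $\phi'$ are arbitrary
at any given point, the operator $a\p_t+b$ maps all solutions for $\lambda$ to
solutions for $\lambda+j$ iff
\begin{gather}
\label{d1} a''+2b'=\delta a,\\
\label{d2} b''+2\lambda^2a'+2Ua'+U'a=\delta b .
\end{gather}
These are the only determining equations we need.

\section{Analysis of the determining equations}

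\subsection{Dependence on the orbital number}

\begin{lemma}\label{L1}
Fix $j\geq0$ and functions $a_0(t)$, $a_1(t)$. Suppose that for all $E$ and
infinitely many $l$ equations (\ref{d1}), (\ref{d2}) hold with $a=a_0+sa_1$ and
some $b$. Then each of $a_0$, $a_1$ satisfies, for all $E$,
\begin{gather}\label{key}
a''=j^2a,\qquad (2Ua'+U'a)'=0 .
\end{gather}
If $j=0$, each of them also satisfies $a'=0$ and $U'a=0$.
\end{lemma}

\begin{proof}
Differentiate (\ref{d2}) and substitute $b'$ from (\ref{d1}). Since
$2\delta+4\lambda^2=s^2+j^2$, the result factorizes:
\begin{gather}\label{fac}
(\p_t^2-s^2)(\p_t^2-j^2)\,a=2(2Ua'+U'a)' .
\end{gather}
For fixed $t$ and $E$ this is a polynomial identity in $s$, and its right hand
side has degree at most one. The coefficients of $s^3$ and $s^2$ give
$a_1''=j^2a_1$ and $a_0''=j^2a_0$. So the left hand side vanishes, and therefore
so do both coefficients on the right.

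If $j=0$, then $b$ can be eliminated without differentiating (\ref{d2}), and we
get $(\p_t^2-s^2)a'=2(2Ua'+U'a)$. The same comparison gives $a_1'=a_0'=0$ and
then $U'a_1=U'a_0=0$.
\end{proof}

\subsection{Dependence on the angles}

\begin{lemma}\label{L2}
If $H$ has an integral with $[J^2,Q]\neq0$, then for $j=1$ or $j=2$ there is a
function $a(t)\not\equiv0$ which satisfies (\ref{key}) for all $E$.
\end{lemma}

\begin{proof}
First, $[J^2,A]\neq0$. Otherwise $a=0$ in (\ref{ab}) whenever $j\neq0$, and then
(\ref{d1}), (\ref{d2}) give $b=0$. So $g$ and $B$ would preserve every $\Y_l$ too,
and $Q$ would commute with $J^2$.

Next we make $Q$ a highest weight vector. The group O(3) acts on integrals by
conjugation and respects the decomposition (\ref{Q}). If $\chi$ is a matrix
element of a finite-dimensional representation, then $\int\chi(R)\,RQR^{-1}dR$ is
an integral which lies in a finite-dimensional invariant space of integrals. By
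the Peter--Weyl theorem such functions $\chi$ span a dense subspace of $C({\rm
O}(3))$, so one of these averages still has $[J^2,A]\neq0$. A finite-dimensional
representation is spanned by rotated highest weight vectors of definite parity.
Hence we may assume that $A$ has definite parity and
\begin{gather*}
[J_+,A]=0,\qquad [J_3,A]=mA,\qquad\text{where } J_+=J_1+\ri J_2 .
\end{gather*}

Every vector field on the sphere is the sum of a gradient and a rotated gradient
(the Helmholtz decomposition), and $[J^2,F]=-2\nabla F\cdot\nabla+(J^2F)$ for a
function $F$. Therefore
\begin{gather*}
A=F_0+[J^2,F_1]+({\bf n}\times\nabla F_2)\cdot\nabla,
\end{gather*}
and the functions $F_i$ are unique if $F_1$ and $F_2$ have zero mean. By
uniqueness $J_+F_i=0$ and $J_3F_i=mF_i$. So at each $t$ they are multiples of
$z^m$, where $z=n_1+\ri n_2$. The last term of $A$ is then a multiple of
$mz^{m-1}J_+$, and its parity is opposite to that of the first two. Thus
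\begin{gather}\label{A}
A=\left(u_0(t)\,z^k+u_1(t)\,[J^2,z^k]\right)J_+^{\,e},\qquad e\in\{0,1\},\quad
k=m-e .
\end{gather}
Since $[J^2,A]\neq0$, we have $k\geq1$, and $u_0$, $u_1$ are not both zero.

For $l\geq2$ the harmonics $z^l$ and $Z_l=\left((2l-1)n_3^2-1\right)z^{l-2}$
belong to $\Y_l$. Their weights exceed $-l$, so each of them equals $J_+^{\,e}Y$
for some $Y\in\Y_l$. They satisfy
\begin{gather*}
z^k z^l=z^{l+k},\qquad (2l+2k-1)\,z^kZ_l=(2l-1)Z_{l+k}-2k\,z^{l+k-2}.
\end{gather*}
Take $\tilde Y=z^{l+k}$ in the first case and $\tilde Y=z^{l+k-2}$ in the second.
Up to a nonzero constant factor, which does not affect (\ref{d1}) and
(\ref{d2}), formula (\ref{ab}) gives
\begin{gather*}
a=u_0+\delta u_1=u_0+s\,ju_1\qquad\text{both for } j=k\ \text{ and for } j=k-2 .
\end{gather*}
By Lemma \ref{L1} the functions $u_0$ and $u_1$ satisfy (\ref{key}) with $j=k$. If
$k\geq3$, they also satisfy it with $j=k-2$. Then $k^2u_i=u_i''=(k-2)^2u_i$, so
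$u_0=u_1=0$, a contradiction. Hence $k=1$ or $k=2$.
\end{proof}

\section{Classification results}

\begin{theorem}
Hamiltonian (\ref{H0}) has a nontrivial integral iff, for $k=1$ or $k=2$, there
are a real function $a(t)\not\equiv0$ and real constants $\beta_i$, $\gamma_i$
such that
\begin{gather}\label{main}
a''=k^2a,\qquad a^2wV=\gamma_0+\beta_0a',\qquad a^2w=\gamma_1+\beta_1a' .
\end{gather}
Up to equivalence these are the Hamiltonians of Table 1 below, that is, the
twenty systems of \cite{N}. Each of them has the $2k+1$ second order integrals
(\ref{QY}), and is maximally superintegrable, shape invariant and exactly
solvable.
\end{theorem}

Let $a''=k^2a$ and $a\not\equiv0$. We have $(a^2U)'=a(2Ua'+U'a)$, and $a$ has at
most one zero. So for a constant $\beta$
\begin{gather}\label{U}
2Ua'+U'a=k^2\beta\quad\Longleftrightarrow\quad a^2U=\gamma+\beta a'\ \text{ with
some constant }\gamma .
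\end{gather}
The function given by Lemma \ref{L2} can be replaced by its real or imaginary
part, and it satisfies (\ref{U}) for every $E$. Taking $E=0$ and $E=-1$ we obtain
(\ref{main}). This proves necessity.

Conversely, (\ref{main}) gives (\ref{U}) with
\begin{gather}\label{bg}
\beta=\beta_0-\beta_1E,\qquad \gamma=\gamma_0-\gamma_1E .
\end{gather}
The remaining statements are deduced from this in the present section and the
next.

\subsection{Equivalence transformations and the list of systems}

As in \cite{N}, Hamiltonians are called equivalent if they are related by the
scalings $t\to t+{\rm const}$, the inversion $t\to-t$, and the changes $H\to
C_1H+C_2$ with real $C_1\neq0$ and $C_2$. The inversion replaces $f(x)$ by
$x^4f(1/x)$ and $V(x)$ by $V(1/x)$.

Put $r=x^k$. The function $a$ is a linear combination of $r$ and $1/r$, and it
matters only up to a factor. After a scaling or the inversion, $a$ and a multiple
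$\rho$ of $a'$ form one of the pairs
\begin{gather*}
(a,\rho)=\left(\tfrac1r,\ \tfrac1r\right),\qquad
\left(r-\tfrac1r,\ r+\tfrac1r\right),\qquad
\left(r+\tfrac1r,\ r-\tfrac1r\right).
\end{gather*}
By (\ref{main}), the choice of $C_1$ makes $a^2w$ equal to $1$ or to
$\rho-2\kappa$. The choice of $C_2$ then leaves
\begin{gather}\label{list}
f=x^2a^2,\quad V=\alpha\rho\qquad\text{or}\qquad
f=\frac{x^2a^2}{\rho-2\kappa},\quad V=\frac\alpha{\rho-2\kappa},
\end{gather}
where $\alpha$ and $\kappa$ are arbitrary real constants. If $a=1/r$, a further
scaling reduces $2\kappa$ to $0$ or $\pm1$. Written out, (\ref{list}) is Table 1.

\begin{table}[ht]
\begin{center}
{\small Table 1. The systems with nontrivial integrals, $r=x^k$. The last two
columns give the item numbers in the tables of \cite{N}. A star marks an item
which is printed there after the inversion.}

\vspace{2mm}
\renewcommand{\arraystretch}{2.2}
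{\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
No&$a$&$f$&$V$&$k=1$: Table 1&$k=2$: Table 2\\
\hline
1&$\dfrac1r$&$\dfrac{x^2}{r^2}$&$\dfrac\alpha r$&$2^*$&1\\
2&$\dfrac1r$&$\dfrac{x^2}{r}$&$\alpha r$&1&$2^*$\\
3&$\dfrac1r$&$\dfrac{x^2}{r(r\pm1)}$&$\dfrac{\alpha r}{r\pm1}$&7, 8&7, 8\\
4&$r-\dfrac1r$&$\dfrac{x^2(r^2-1)^2}{r^2}$&$\dfrac{\alpha(r^2+1)}r$&6&5\\
5&$r-\dfrac1r$&$\dfrac{x^2(r^2-1)^2}{r(r^2-2\kappa r+1)}$&
$\dfrac{\alpha r}{r^2-2\kappa r+1}$&3, 4, 9&3, 4, 9\\
6&$r+\dfrac1r$&$\dfrac{x^2(r^2+1)^2}{r^2}$&$\dfrac{\alpha(r^2-1)}r$&5&6\\
7&$r+\dfrac1r$&$\dfrac{x^2(r^2+1)^2}{r(r^2-2\kappa r-1)}$&
$\dfrac{\alpha r}{r^2-2\kappa r-1}$&10&10\\[2mm]
\hline
\end{tabular}}
\end{center}
\end{table}

The entries agree with those of \cite{N} up to the sign of $\alpha$ and, in line
3 with $k=2$, a constant in $V$. Items 3 and 4 are the cases $\kappa=-1$ and
$\kappa=1$ of line 5. The restriction $\kappa\neq\pm1$ printed under the first
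table of \cite{N} separates them from Item 9, and it should not be applied to
Item 10.

For $\alpha\neq0$ the twenty items are pairwise inequivalent. Indeed, by
(\ref{main}) the Wronskian $w^2V'$ of $w$ and $wV$ is a nonzero multiple of
$a^{-3}$, so $H$ determines $a$ up to a factor. The changes of $t$ which preserve
$a$ up to a factor are the scalings in lines 1--3 and the inversion in lines
4--7. They take each item to itself.

\subsection{Vector and tensor integrals of motion}

Assume (\ref{main}) and let $j=\pm k$. Then $\delta=k^2+2j\lambda$, and by
(\ref{U}) equations (\ref{d1}) and (\ref{d2}) are satisfied by $a$ and
\begin{gather}\label{b}
b=\frac\lambda j\,a'+\frac{k^2\beta}\delta .
\end{gather}
Multiply $a\p_t+b$ by $\delta$ and use $\lambda/j=(\delta-k^2)/(2k^2)$. We find
that the operator
\begin{gather}\label{lad}
\delta\left(a\p_t-\frac{a'}2\right)+\delta^2\frac{a'}{2k^2}+k^2\beta
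\end{gather}
maps radial solutions for $l$ to radial solutions for $l+j$. This is also true
for $j=0$, since then $\delta=0$ and (\ref{lad}) is a constant.

Now take a nonzero real $Y\in\Y_k$. Multiplication by $Y$ shifts $l$ only by $k,
k-2,\dots,-k$, and for $k\leq2$ these shifts are $\pm k$ or $0$. Commutation with
$J^2$ multiplies each of these parts of $Y$ by the corresponding $\delta$. So we
define
\begin{gather}\label{QY}
Q_Y=[J^2,Y]\left(a\p_t-\frac{a'}2\right)+\frac{a'}{2k^2}\,\big[J^2,[J^2,Y]\big]
+k^2Y\,(\beta_0-\beta_1H).
\end{gather}
If $\phi Y_l$ is a separated solution with energy $E$, then in each partial wave
of $Q_Y(\phi Y_l)$ the radial factor is (\ref{lad}) applied to $\phi$. Hence
$[H,Q_Y]$ annihilates all separated solutions.

For fixed $Y_l$ and ${\bf n}$, the map $\phi\mapsto[H,Q_Y](\phi Y_l)$ is an
ordinary differential operator. Since $E$ is arbitrary, its kernel is
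infinite-dimensional on every subinterval, so it is zero. As $Y_l$ is an
arbitrary harmonic, $[H,Q_Y]=0$.

The coefficient of $\p_t$ in $[J^2,Q_Y]$ is $a[J^2,[J^2,Y]]\neq0$. So $Q_Y$ is
nontrivial, and (\ref{main}) is sufficient. We obtain a vector integral for
$k=1$ and a traceless symmetric tensor integral for $k=2$. For example, in line
1 with $k=1$ formula (\ref{QY}) is a multiple of the Runge--Lenz vector.

\subsection{Maximal superintegrability}

Let $h=(p_t^2+L^2)/w$, ${\bf L}$ and $q$ be the principal symbols of $H$, ${\bf
J}$ and $Q_Y$. The differentials of $h,L_1,L_2,L_3$ are independent wherever
$p_t\neq0$ and ${\bf L}\neq0$, and these four functions Poisson commute with
$L^2$. So $dq$ is independent of their differentials wherever $\{L^2,q\}\neq0$.

The term of $\{L^2,q\}$ linear in $p_t$ is a nonzero multiple of
$ap_t\{L^2,\{L^2,Y\}\}$. The double bracket equals $4L^2$ times the second
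derivative of $Y$ along a great circle. It is analytic, and it is not identically
zero because $Y$ is not constant. Thus $\{L^2,q\}\neq0$ on a dense open set.

It follows that $H$, $J^2$, $J_3$, $J_1$ and $Q_Y$ have functionally independent
symbols, and so are algebraically independent. The first three commute, so the
system is maximally superintegrable.

\section{Shape invariance and exact solutions}

We use one Liouville transformation. Let $c(t)$ be a real solution of
$c''=\omega^2c$ with $\omega>0$, so that $\sigma=c'^2-\omega^2c^2$ is constant. On
an interval where $c\neq0$ put
\begin{gather*}
dy=\frac{dt}c,\qquad \phi=|c|^{\frac12}\Phi,\qquad v=c',\qquad
\mu=\frac\lambda\omega+\frac12 .
\end{gather*}
Then $v_y=\omega^2c^2=v^2-\sigma$ and
$c^2\phi''=|c|^{\frac12}\left(\Phi_{yy}+\frac14(v_y-\sigma)\Phi\right)$. So
(\ref{rad}) becomes
\begin{gather}\label{Li}
-\Phi_{yy}+\left(\mu(\mu-1)v_y+\frac\sigma4+c^2U\right)\Phi=0 .
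\end{gather}
With a suitable origin of $y$ we have, for $\sigma=0$, $\sigma=\theta^2>0$ and
$\sigma=-\theta^2<0$ respectively,
\begin{gather}\label{v}
v=-\frac1y,\qquad v=-\theta\coth\theta y,\qquad v=-\theta\cot\theta y .
\end{gather}

\subsection{One superpotential for all systems}

Take $c=a$ and $\omega=k$. By (\ref{U}), equation (\ref{Li}) reads
\begin{gather}\label{Hmu}
{\cal H}_\mu\Phi=-\left(\gamma+\frac\sigma4\right)\Phi,\qquad
{\cal H}_\mu=-\p_y^2+\mu(\mu-1)v_y+\beta v .
\end{gather}
By (\ref{v}) the potential is the Coulomb one in lines 1--3 of Table 1, the
Eckart one in lines 4 and 5, and the trigonometric Rosen--Morse one in lines 6
and 7. The cases $\beta_1=0$ and $\beta_1\neq0$ correspond to the direct and the
two-step approaches of \cite{N}. In the latter the coupling constant $\beta$
depends on $E$.

The ladder operator $a\p_t+b$ given by (\ref{b}) with $j=k$ acts on $\Phi$ as
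$\p_y+W_\mu$, where
\begin{gather*}
W_\mu=\mu v+\frac\beta{2\mu}.
\end{gather*}
Put $S^\pm_\mu=\mp\p_y+W_\mu$. From $v^2=v_y+\sigma$ we get
\begin{gather}\label{si}
S^+_\mu S^-_\mu={\cal H}_\mu+\varepsilon_\mu,\qquad
S^-_\mu S^+_\mu={\cal H}_{\mu+1}+\varepsilon_\mu,\qquad
\varepsilon_\mu=\sigma\mu^2+\frac{\beta^2}{4\mu^2}.
\end{gather}
This is shape invariance.

The kernel of $S_\mu^-$ is spanned by $|a|^{-\mu}\exp(-\beta y/2\mu)$, and
(\ref{si}) gives ${\cal H}_\mu S^+_\mu=S^+_\mu{\cal H}_{\mu+1}$. Hence the
functions
\begin{gather}\label{Phi}
\Phi_n=S^+_\mu S^+_{\mu+1}\cdots S^+_{\mu+n-1}\,
|a|^{-\mu-n}\exp\left(-\frac{\beta y}{2(\mu+n)}\right),\qquad n=0,1,\dots,
\end{gather}
satisfy ${\cal H}_\mu\Phi_n=-\varepsilon_{\mu+n}\Phi_n$. By (\ref{bg}) they solve
(\ref{Hmu}) when
\begin{gather}\label{E}
\gamma_0-\gamma_1E+\frac\sigma4=\frac{\sigma N^2}{4k^2}
+\frac{k^2(\beta_0-\beta_1E)^2}{N^2},\qquad N=2l+1+k(2n+1).
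\end{gather}
This equation for the levels is at most quadratic in $E$.

For the three potentials above, with their usual boundary conditions, all bound
states are of the form (\ref{Phi}) \cite{IH,CKS}. This is the sense in which the
systems are exactly solvable, both here and in \cite{N}. Which roots of (\ref{E})
give normalizable states depends on the parameters and on the interval. For other
boundary conditions one can use the general solution, which is also explicit.
Indeed, for $\sigma=0$ equation (\ref{Hmu}) is of confluent hypergeometric type.
For $\sigma\neq0$, in the variable $v$, its only singular points are the regular
ones $\pm\sqrt\sigma$ and $\infty$, so it is solved by hypergeometric functions.
The theorem is proved.

\subsection{Two-fold shape invariance}

In lines 1--5 of Table 1 we can normalize $a$ so that $a=cc'$, where
$c=r^{-\frac12}$ or $c=r^{\frac12}\mp r^{-\frac12}$. Use (\ref{Li}) with this $c$,
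with $\omega=k/2$, and with the corresponding $v$, $\sigma$ and $\mu$. Now
$a'=2v^2-\sigma$, so $c^2U=2\beta+(\gamma-\beta\sigma)v^{-2}$. Up to a constant
the potential in (\ref{Li}) is
\begin{gather*}
\mu(\mu-1)v^2+\nu(\nu-\sigma)v^{-2},\qquad\text{where }\
\nu(\nu-\sigma)=\gamma-\beta\sigma .
\end{gather*}
In the three cases (\ref{v}) this is the 3d oscillator, the hyperbolic
P\"oschl--Teller and the trigonometric P\"oschl--Teller potential. The
superpotential $W=\mu v+\nu/v$ gives
\begin{gather*}
W^2\mp W_y=\mu(\mu\mp1)v^2+\nu(\nu\mp\sigma)v^{-2}+{\rm const}.
\end{gather*}
So there is a second shape invariance, with the shift
$(\mu,\nu)\to(\mu+1,\nu+\sigma)$. This covers Items 1--4 of both tables of
\cite{N}, for which the property was found there.

\subsection{Systems with two parameters}

As a check, take lines 5 and 7, where $a=r+\epsilon/r$ with $\epsilon=-1$ and
$\epsilon=1$. In the notation of section 6.1 we have $\sigma=-4\epsilon k^2$,
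$\gamma=\alpha+2\kappa E$ and $\beta=-E/k$. Equation (\ref{E}) gives
\begin{gather*}
E=N^2\left(\kappa\pm\sqrt{\kappa^2+\epsilon+\frac{\alpha-\epsilon k^2}{N^2}}\,
\right).
\end{gather*}
The four spectra computed in section 6.3 of \cite{N} are the cases $k=1,2$ and
$\epsilon=\pm1$ of this formula, with the sign $-\epsilon$ before the root.

\section{Discussion}

The classification and the properties of the twenty systems are due to Nikitin
\cite{N}. What is new here is the proof that the list is complete, which rests
on the factorized identity (\ref{fac}) and on the comparison of the shifts $k$
and $k-2$. Vector and tensor integrals, both parities, and first order integrals
are all covered by the single form (\ref{A}). The mass and the potential are
found together, since they enter only through $U=w(V-E)$. Formula (\ref{QY})
takes the place of the twenty operators printed in \cite{N}; we have not matched
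it with them term by term.

Several ingredients come from earlier work. Infeld and Hull \cite{IH} classified
factorizations by expanding in powers of the ladder parameter, and Lemma
\ref{L1} is in that spirit. They assume a form of the ladder operator, whereas
here it is derived from the integral. The relation between the Runge--Lenz vector
and radial ladder operators is described in \cite{LA,LHZ}. Kalnins, Kress and
Miller reduced symmetry operators modulo the Hamiltonian, as we do in (\ref{Q}),
and built them from recurrence relations \cite{KKM1,KKM2}. Riglioni \cite{Rig}
obtained integrals of the quantum Perlick systems from their shape invariance;
see also \cite{PR}. This is the closest precedent for sections 5.2 and 6.1.

Treating the energy as one more coupling constant is the coupling constant
metamorphosis of \cite{HGDR}. The two families (\ref{list}) have the form of the
Bertrand Hamiltonians of types I and II in \cite{BEHRR}, where the exponents
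corresponding to $k=1,2$ are listed as examples with quadratic integrals. That
work starts from Perlick's classification. In the present argument nothing is
assumed about classical orbits.

Finally, sections 3 and 4.1 apply in any dimension $d\geq3$ with
$\lambda=l+\frac{d-2}2$, and so does the verification of (\ref{QY}). It would be
interesting to use the same approach for integrals of higher order, where $a$
becomes a polynomial of higher degree in $s$ and $E$.

\appendix
\section{Integrals which commute with $J^2$}

Here we prove that an integral with $[J^2,Q]=0$ is trivial.

\subsection{Operators on the sphere}

We need a standard fact: a differential operator of order $m\leq2$ on the sphere
which commutes with $J^2$ is a polynomial of degree at most $m$ in ${\bf J}$.

Its principal symbol is constant along the geodesic flow. For $\xi\neq0$ the
orbits of this flow are the fibres of the map $({\bf n},\xi)\mapsto{\bf L}={\bf
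n}\times\xi$, so the symbol is a function $F({\bf L})$. Fixing ${\bf n}$, we see
that $F$ is a homogeneous polynomial of degree $m$ on every plane through the
origin. Any two vectors lie in such a plane. So $F$ is constant if $m=0$ and
linear if $m=1$. If $m=2$, then $F$ is continuous and obeys the parallelogram
law, so it is a quadratic form \cite{JvN}. Subtracting the corresponding
polynomial in ${\bf J}$ lowers the order, and the fact follows by induction.

\subsection{Dependence on the radial variable}

If $[J^2,Q]=0$, then $g$, $A$ and $B$ in (\ref{Q}) commute with $J^2$. So at each
$t$ they are polynomials in ${\bf J}$. In particular, $g=g(t)$ and
$A=u_0(t)+{\bf u}(t)\cdot{\bf J}$.

Take $Y=\tilde Y=z^l$ in (\ref{ab}). Up to a constant factor we get
$a=u_0+lu_3$, where $l=(s-1)/2$. By Lemma \ref{L1} with $j=0$, the functions
$u_0$ and $u_3$ are constant and $U'u_0=U'u_3=0$ for all $E$. The same holds for
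$u_1$ and $u_2$, since any axis can be taken as the third one.

Thus $A$ does not depend on $t$, and $A=0$ unless $w$ and $V$ are constant. In the
latter case $f$ is proportional to $x^2$, and $D$ acts on $\Psi$ as $-\ri\p_t$.
Finally, equation (\ref{d1}) with $j=0$ gives $b'=0$ for all $Y,\tilde Y\in\Y_l$
and all $E$, so $g$ and $B$ do not depend on $t$ either. Hence $Q=gH+A\p_t+B$ is a
polynomial in $H$, ${\bf J}$ and $D$.

\end{document}
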